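\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}{Question}

\newcommand{\cont}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}
\title{On the metrizable subspaces of pseudocompact spaces with a sharp base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Good, Knight and Mohamad, with a correction by Bailey and Gruenhage,
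obtained a non-metrizable pseudocompact space with a sharp base by adding
points to the Baire space of weight $\cont$. We characterize the metrizable
spaces that are dense in a pseudocompact Tychonoff space with a sharp base.
The characterization holds in ZFC up to weight $\aleph_\w$, and for all
weights if, for instance, GCH holds or $0^\sharp$ does not exist. In ZFC,
every completely metrizable space is a closed subspace of a connected
pseudocompact space with a sharp base, and there is a pseudocompact space of
weight $\aleph_1$ with a sharp base if and only if $\nonM=\aleph_1$. We also
answer a question of Good, Knight and Mohamad by constructing a Moore space
that has a sharp base but no uniform base.
\end{abstract}
\maketitle

A pseudocompact space with a $\sigma$-point finite base is metrizable, by a
theorem of Uspenski\u\i\ \cite{us}, whereas Shakhmatov \cite{sha} (see also
Watson \cite{wat}) showed that a point countable base is not enough. Sharp
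bases, which are due to Alleche, Arhangel'ski\u\i\ and Calbrix \cite{AAC},
lie close to this dividing line. In this paper we ask how varied the
pseudocompact spaces with a sharp base can be, and in particular which metric
spaces they can contain as dense or as closed subspaces. All spaces are
$T_1$, pseudocompact spaces are Tychonoff, and the weight $w(X)$ and the
density of a space are taken to be infinite cardinals.

\begin{defn}
Let $X$ be a space.
\begin{enumerate}
\item
A base $\cB$ for $X$ is {\it sharp} if the sets $B_0\cap\dots\cap B_n$,
$n\in\w$, form a local base at $x$ whenever $B_0,B_1,\dots$ are distinct
members of $\cB$ containing $x$.
\item
A non-empty open set is {\it everywhere of weight $\kappa$} if each of its
non-empty open subsets has weight $\kappa$.
\item
Let $\{X_j:j\in J\}$ be a countable, possibly empty, family of pairwise
disjoint open sets, where $X_j$ is everywhere of some uncountable weight
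$\kappa_j$. The family is a {\it decomposition of $X$ with weights
$\kappa_j$} if there is a closed separable $S\subseteq X$ such that
$S\cup\bigcup_jX_j$ is dense and the family is locally finite at each point
of $X\setminus S$.
\end{enumerate}
\end{defn}

Two distinct points belong to only finitely many common members of a sharp
base. A space with a sharp base has a point countable sharp base and a
$G_\delta$-diagonal (\cite{AAC} and \cite{AJRS}). If it is also
pseudocompact, then it is \v Cech complete \cite[Lemma 20]{AJRS}, and it is
metrizable as soon as it is CCC \cite[Theorem 21]{AJRS} or has a
$G_\delta^*$-diagonal \cite[Theorem 4]{GKM}.

Whether pseudocompactness alone gives metrizability was asked in \cite{AAC}
and \cite{AJRS}. The main result of Good, Knight and Mohamad
\cite[Example 3]{GKM} is a non-metrizable pseudocompact space with a sharp
base whose product with $[0,1]$ has no sharp base. Bailey and Gruenhage
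\cite{BG} (see also \cite{Ba}) noticed that the space constructed there is not
regular, and modified it to obtain a Tychonoff example. Both constructions
adjoin points to one particular zero-dimensional metric space, the countable
power $\cont^\w$ of the discrete space of size continuum. (For pseudocompact
extensions that need only be first countable, see \cite{BNZ}.)

Which metric spaces can take the place of $\cont^\w$? The answer involves two
cardinals. The first is $\cf[\kappa]^\w$, the least size of a family of
countable subsets of $\kappa$ that is cofinal under inclusion. The second is
$\nonM$, the least size of a non-meagre subset of $\w^\w$. By Bartoszy\'nski's
theorem (see \cite[Section 2.4]{BJ}), $\nonM$ is also the least size of a set
$H\subseteq\w^\w$ such that every $g\in\w^\w$ agrees with some member of $H$ at
infinitely many places.

\begin{thm}\label{main}
Let $X$ be a metrizable space.
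\begin{enumerate}
\item
If $X$ has a decomposition whose weights satisfy $\kappa_j\ge\nonM$ and
$\cf[\kappa_j]^\w=\kappa_j$, then $X$ is dense in a pseudocompact space with
a sharp base.
\item
If $X$ is dense in a pseudocompact space with a sharp base, then $X$ has a
decomposition whose weights satisfy $\kappa_j\ge\nonM$ and $\cf\kappa_j>\w$.
\end{enumerate}
\end{thm}

Both parts are theorems of ZFC, and the requirements in (1) are met by every
cardinal with $\kappa^\w=\kappa$. For uncountable $\kappa$, the equality
$\cf[\kappa]^\w=\kappa$ implies $\cf\kappa>\w$, and it holds for each
$\aleph_n$ with $1\le n<\w$. So Theorem \ref{main} is an exact
characterization when $w(X)\le\aleph_\w$. It is exact for all $X$ provided that
\begin{equation}\tag{$*$}
\cf[\kappa]^\w=\kappa\quad\text{for every cardinal $\kappa$ of uncountable
cofinality.}
\end{equation}
This hypothesis follows from GCH and also, by Jensen's covering theorem, from
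the non-existence of $0^\sharp$. Without it a gap remains between (1) and (2)
above $\aleph_\w$, which we have not closed.

We need two more terms. A {\it cluster point} of a sequence of sets (or of
points) is a point each of whose neighbourhoods meets infinitely many terms.
A Tychonoff space is pseudocompact exactly when every sequence of non-empty
open sets has a cluster point, and such a space is Baire. A set $V$ {\it
decides} a family $\cA$ if it meets only finitely many members of $\cA$ and is
contained in each member that it meets. If a family $\cA$ of open sets is point
finite on a non-empty open subset $U$ of a Baire space, then some non-empty
open $V\subseteq U$ decides $\cA$. Indeed, the order of $\cA$ is bounded on
some non-empty open $U'\subseteq U$, and we may take
$V=U'\cap\bigcap\{A\in\cA:x\in A\}$ for a point $x$ of largest order in $U'$.

The first half of Theorem \ref{main} rests on the following construction. We
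borrow from \cite{GKM} the device of prolonging a sequence of nodes by an
unused ordinal, after thinning it so that earlier neighbourhoods meet it only
once. The finite sets $F_\alpha$ below play a part like that of the roots in
\cite{BG}. Unlike those authors, we use continuous functions instead of clopen
sets, so that a sequence may receive many limit points, and we guess the
sequences instead of listing them all, so that the weight may be less than
$\cont$.

\begin{prop}\label{ext}
Let $X$ be completely metrizable and let $X_j$, $j\in J$, be pairwise disjoint
open sets, where $X_j$ is everywhere of weight $\kappa_j$ and
$\nonM\le\kappa_j=\cf[\kappa_j]^\w$. Suppose that, for every sequence of
non-empty open sets with no cluster point in $X$, some $X_j$ meets infinitely
many terms. Then $X$ is dense in a pseudocompact space $P$ with a sharp base,
in which $X\setminus\bigcup_jX_j$ is closed.
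\end{prop}

\begin{proof}
Fix a complete metric on $X$ bounded by $1$. For each $m\in\w$, let $\cU_m$ be
a locally finite cover of $X$ by non-empty open sets of diameter at most
$2^{-m}$ which has no infinite centred subfamily. To obtain one, take an open
cover $\bigcup_k\cV_k$ by sets of at most this diameter, with each $\cV_k$
discrete. The countable cover $\{\bigcup\cV_k:k\in\w\}$ consists of cozero
sets, so it has a star-finite open refinement $\cG$ \cite[Lemma 5.2.4]{En}. For
each $G\in\cG$ fix $k$ with $G\subseteq\bigcup\cV_k$, and put the non-empty
sets $G\cap V$, $V\in\cV_k$, into $\cU_m$.

Let $T_j$, $j\in J$, be disjoint copies of the trees $\kappa_j^{<\w}$, and let
$T=\bigcup_jT_j$. We assign a non-empty open set $O_t$ to each $t\in T_j$,
starting with $X_j$ at the root, so that
\begin{itemize}
\item the sets $O_{t^\frown a}$, $a<\kappa_j$, are pairwise disjoint subsets of
$O_t$ whose union is dense in $O_t$;
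\item $O_t$ has diameter at most $2^{-|t|}$ and decides $\bigcup_{m<|t|}\cU_m$.
\end{itemize}
This is possible because the metric space $O_t$ has weight $\kappa_j$ and so
contains $\kappa_j$ disjoint non-empty open sets. We shrink these to satisfy
the second condition at the next level and extend them to a maximal disjoint
family of such sets. Note that every non-empty open subset of $X_j$ contains
$O_t$ for arbitrarily long $t\in T_j$.

Let $I$ be the disjoint union of $T$ and the families $\cU_m$. For
$i\in\cU_m$, write $O_i$ for the open set $i$ and put $|i|=m$. Then $O_i$ has
diameter at most $2^{-|i|}$ for every $i\in I$. Moreover, if $I'\subseteq I$
and $\{O_i:i\in I'\}$ is centred, then $\{i\in I':|i|=m\}$ is finite for each
$m$. For $t\in T$ define the finite set
$$
\Phi(t)=\{s\in T:s\subseteq t\}\cup
\{i\in I\setminus T:|i|<|t|\text{ and }O_t\subseteq O_i\}.
$$
If $i\in\Phi(t)$ then $O_t\subseteq O_i$, while if $i\notin\Phi(t)$ and
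$|i|<|t|$ then $O_t\cap O_i=\varnothing$. For each $i\in I$ choose a continuous
$f_i:X\to[0,1]$ that takes the value $1$ and is positive exactly on $O_i$.

\smallskip
{\it The recursion.} We work in each tree separately, so fix $j$ and write
$\kappa=\kappa_j$. Let $\cC\subseteq[\kappa]^\w$ be cofinal and of size
$\kappa$, and for each $C\in\cC$ enumerate $C^{<\w}\subseteq T_j$ in type $\w$.
Let $R\subseteq\w^\w$ be a non-meagre set of size at most $\kappa$. List as
$(C_\alpha,F_\alpha,r_\alpha)$, $\alpha<\kappa$, all triples $(C,F,r)$ such
that $C\in\cC$, $r\in R$ and $F\subseteq\Phi(t)$ for some $t\in C^{<\w}$.
Choose distinct ordinals
$\delta_\alpha\in\kappa\setminus\bigcup_{\beta\le\alpha}C_\beta$.

At certain stages $\alpha$, called {\it active}, we shall choose distinct nodes
$t^\alpha_n\in C_\alpha^{<\w}$, $n\in\w$, and put
$s^\alpha_n={t^\alpha_n}^\frown\delta_\alpha$. The nodes $s^\alpha_n$ are then
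distinct for distinct pairs $(\alpha,n)$, and pairwise incomparable for fixed
$\alpha$. Call a finite or infinite sequence $(t_n)$ in $C^{<\w}$
{\it $(C,F)$-good} if $F\subseteq\Phi(t_n)$ for every $n$ and, whenever $a<b$,
\begin{enumerate}
\item[(G1)] $|t_a|<|t_b|$ and $\Phi(t_a)\cap\Phi(t_b)=F$;
\item[(G2)] if $\beta$ is active, $s^\beta_m\subseteq t_a$,
$s^\beta_l\subseteq t_b$ and $l\ne m$, then $f_{s^\beta_l}\le1/(m+b)$ on
$O_{t_b}$.
\end{enumerate}
Since $\delta_\beta\notin C_\alpha$ for $\beta\ge\alpha$, only stages
$\beta<\alpha$ can occur in (G2) when $C=C_\alpha$. Thus
$(C_\alpha,F_\alpha)$-goodness means the same at stage $\alpha$ as at the end
of the recursion.

At stage $\alpha$ we apply the following rule to
$(C,F,r)=(C_\alpha,F_\alpha,r_\alpha)$. Given $t_0,\dots,t_{n-1}$, let $t_n$ be
the $r(n)$-th element of $C^{<\w}$ if this makes $(t_0,\dots,t_n)$ a
$(C,F)$-good sequence, and otherwise let $t_n$ be the first element that does
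so. If at some step there is no such element, then $\alpha$ is not active.
Otherwise $\alpha$ is active and $t^\alpha_n=t_n$. This ends the recursion.

Let $A$ be the disjoint union, over $j$, of the sets of active stages. We write
$\beta<\alpha$ only for stages belonging to the same tree. For $\alpha\in A$
put $E^\alpha_n=O_{s^\alpha_n}$. By goodness,
\begin{enumerate}
\item[($\dagger$)] $O_i$ contains every $E^\alpha_n$ if $i\in F_\alpha$, and
meets only finitely many of them if $i\in I\setminus F_\alpha$.
\end{enumerate}
As $F_\alpha$ is finite, each point of $X$ lies in some $O_i$ with
$i\notin F_\alpha$. Hence the disjoint family $\{E^\alpha_n:n\in\w\}$ is
locally finite, and
$$
g_\alpha=\sum_nf_{s^\alpha_n}\qquad\text{and}\qquad
h_\alpha=\sum_n2^{-n}f_{s^\alpha_n}
$$
are continuous maps of $X$ into $[0,1]$. For $k\ge1$, let $N^\alpha_k$ be the
set of $x\in\bigcup_{n>k}E^\alpha_n$ with $g_\alpha(x)>1/k$.

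\smallskip
{\it Claim 1. If $\beta<\alpha$ are active, then either
\begin{enumerate}
\item[(a)] a single set $E^\beta_m$ contains every $E^\alpha_n$, or
\item[(b)] the supremum of $g_\beta$ on $E^\alpha_n$ tends to $0$ as
$n\to\infty$, and each $N^\beta_k$ meets at most one $E^\alpha_n$.
\end{enumerate}}

Suppose that (a) fails, so that no $s^\beta_m$ belongs to $F_\alpha$. If
$E^\beta_m$ meets $E^\alpha_a$, then $s^\beta_m$ and $s^\alpha_a$ are
comparable, and so $s^\beta_m\subseteq t^\alpha_a$ because $\delta_\alpha$ does
not occur in $s^\beta_m$. If moreover $b>a$ and $E^\beta_l$ meets $E^\alpha_b$,
then likewise $s^\beta_l\subseteq t^\alpha_b$, and $l\ne m$ by (G1). So (G2)
shows that, whenever $E^\beta_m$ meets $E^\alpha_a$, we have
$g_\beta\le1/(m+b)$ on $E^\alpha_b$ for all $b>a$. Both parts of (b) follow.

\smallskip
{\it The space.} The functions $f_i$ ($i\in I$), $g_\alpha$ and $h_\alpha$
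($\alpha\in A$) embed $X$ in a Tychonoff cube. Let $K$ be the closure of $X$
in this cube, and use the same letters for the coordinate functions on $K$. Put
$$
L_\alpha=\{p\in K:h_\alpha(p)=0<g_\alpha(p)\},\qquad
P=X\cup\bigcup_{\alpha\in A}L_\alpha .
$$
Then $P$ is Tychonoff and $X$ is dense in $P$. The set
$X\setminus\bigcup_jX_j$ is closed in $X$ and every $g_\alpha$ vanishes on it,
so it is closed in $P$. Define $\pi_\alpha:K\to[0,1]^{F_\alpha}\times[0,1]$ by
$\pi_\alpha=((f_i)_{i\in F_\alpha},g_\alpha)$.

\smallskip
{\it Claim 2. Suppose that $x_l\in E^\alpha_{n_l}$, that $n_l\to\infty$, and
that $\pi_\alpha(x_l)$ converges to a point $v$ whose last coordinate is
positive. Then $(x_l)$ converges to a point $q\in K$ depending only on $\alpha$
and $v$. We have $f_i(q)=0$ for $i\notin F_\alpha$. For $\beta\ne\alpha$, either
$g_\beta(q)=0$, or there is $m$ with $s^\beta_m\in F_\alpha$ and
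$h_\beta(q)=2^{-m}g_\beta(q)$.}

We compute the limit of each coordinate. By ($\dagger$), $f_i(x_l)\to0$ for
$i\notin F_\alpha$, and clearly $h_\alpha(x_l)\to0$. Let $\beta\ne\alpha$. If
$s=s^\beta_m\in F_\alpha$, then $g_\beta(x_l)=f_s(x_l)$ and
$h_\beta(x_l)=2^{-m}f_s(x_l)$, and the limits are determined by $v$. Suppose
that no $s^\beta_m$ is in $F_\alpha$. As $h_\beta\le g_\beta$, it is enough to
show that $g_\beta(x_l)\to0$. This is trivial if $\alpha$ and $\beta$ belong to
different trees. If $\beta<\alpha$, it follows from Claim 1, since (a) is
excluded by ($\dagger$). Finally let $\alpha<\beta$, and suppose that
$g_\beta(x_l)>0$ along a subsequence, say $x_l\in E^\beta_{m_l}$. Then
$m_l\to\infty$ by ($\dagger$). Apply Claim 1 with $\alpha$ and $\beta$
interchanged. Alternative (a) contradicts $n_l\to\infty$, and (b) gives
$g_\alpha(x_l)\to0$ along the subsequence, contrary to the assumption on $v$.
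This proves the claim.

\smallskip
{\it The base.} For $\alpha\in A$ and $k\ge1$, let $\cD_{\alpha,k}$ be a finite
open cover of $[0,1]^{F_\alpha}\times[0,1]$ by sets of diameter less than
$1/k$. Let $\cB$ consist of the sets $\widehat O_i=\{p\in P:f_i(p)>0\}$,
$i\in I$, together with the sets
$$
W(\alpha,k,D)=\{p\in P:g_\alpha(p)>1/k,\ h_\alpha(p)<2^{-k}g_\alpha(p),\
\pi_\alpha(p)\in D\}
$$
for $\alpha\in A$, $k\ge1$ and $D\in\cD_{\alpha,k}$. These sets are open in
$P$, and $W(\alpha,k,D)\cap X\subseteq N^\alpha_k$. To show that $\cB$ is a
sharp base, we check that every point lies in infinitely many of these
(indexed) sets, and that the finite intersections of any infinitely many of
those containing it form a local base.

We use the following remark. Suppose that $V_l$, $l\in\w$, are open
neighbourhoods of $p$ in $P$ and that all sequences with $x_l\in V_l\cap X$
converge to the same $q\in K$. Then each closed neighbourhood of $q$ contains
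$V_l\cap X$, and hence $V_l$, for all large $l$. Therefore $q=p$ and
$\{V_l:l\in\w\}$ is a local base at $p$.

First let $p\in L_\alpha$. For each large $k$, the point $p$ lies in some
$W(\alpha,k,D)$. If $p\in W(\alpha,k_l,D_l)$ for all $l$ and $k_l\to\infty$,
then Claim 2 and the remark show that these sets form a local base at $p$, and
that $p$ is the point $q$ associated with $v=\pi_\alpha(p)$. Consequently
$p\in\widehat O_i$ only if $i\in F_\alpha$, and $p\in W(\beta,k,D)$ with
$\beta\ne\alpha$ only if $s^\beta_m\in F_\alpha$ for some $m>k$. These two cases
account for only finitely many members of $\cB$. Since each $\cD_{\alpha,k}$
is finite, $\cB$ is sharp at $p$.

Now let $x\in X$. It lies in infinitely many $\widehat O_i$, and among any
infinitely many of these the traces $O_i$ have arbitrarily small diameter, so
the remark applies. For fixed $\alpha$, the point $x$ lies in only finitely
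many $N^\alpha_k$. So, after passing to a subsequence, it remains to consider
sets $W_l=W(\alpha_l,k_l,D_l)$ containing $x$ with $\alpha_0<\alpha_1<\cdots$.
Let $E_l$ be the set $E^{\alpha_l}_n$ that contains $x$. The $E_l$ come from
distinct nodes, so their diameters tend to $0$. By Claim 1, the set
$W_l\cap W_{l+1}\cap X$ is contained in $E_l$ in case (a) and in $E_{l+1}$ in
case (b). By the remark, the sets $W_l\cap W_{l+1}$ form a local base at $x$.
Hence $\cB$ is a sharp base for $P$.

\smallskip
{\it Pseudocompactness.} Suppose that $(U_n)$ is a sequence of non-empty open
subsets of $P$ with no cluster point. By hypothesis, after passing to a
subsequence, there are $j$ and nodes $u_n\in T_j$ of strictly increasing length
with $O_{u_n}\subseteq U_n$. As $\bigcup_n\Phi(u_n)$ is countable, we may also
assume that each $i\in I$ belongs either to finitely many or to all but
finitely many of the sets $\Phi(u_n)$. Let $F$ be the set of $i$ of the second
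kind. The family $\{O_i:i\in F\}$ is centred. If $F$ were infinite, this family
would contain sets of arbitrarily small diameter, so points chosen from the
$O_{u_n}$ would form a Cauchy sequence, whose limit would be a cluster point of
$(U_n)$. Thus $F$ is finite, and we may assume that $F\subseteq\Phi(u_n)$ for
all $n$. Choose $C\in\cC$ such that every $u_n$ is in $C^{<\w}$.

We assert that, if $(t_0,\dots,t_{b-1})$ is $(C,F)$-good, then so is
$(t_0,\dots,t_{b-1},u_n)$ for all large $n$. For (G1) this follows from the
definition of $F$. Only finitely many pairs $(\beta,m)$ satisfy
$s^\beta_m\subseteq t_a$ for some $a<b$. So, if (G2) fails for infinitely many
$n$, then for one such pair and infinitely many $n$ there are $l_n\ne m$ and
$x_n\in O_{u_n}$ with
$$
s^\beta_{l_n}\subseteq u_n\qquad\text{and}\qquad g_\beta(x_n)>1/(m+b).
$$
If $l_n$ took some value $l$ infinitely often, we would have
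$s^\beta_l\in F\subseteq\Phi(t_a)$, and $t_a$ would extend the incomparable
nodes $s^\beta_l$ and $s^\beta_m$. Hence $l_n\to\infty$ and
$h_\beta(x_n)\to0$. But then a cluster point of $(x_n)$ in the compact space
$K$ belongs to $L_\beta$ and is a cluster point of $(U_n)$. This proves the
assertion.

It follows that our rule, applied to $(C,F,r)$, produces an infinite sequence
$(t_n(r))$ for every $r\in\w^\w$, where $t_n(r)$ depends only on
$r(0),\dots,r(n)$. It also follows that, for each $k$, the open set
$$
\{r\in\w^\w:t_n(r)\in\{u_l:l\in\w\}\text{ for some }n\ge k\}
$$
is dense. Since $R$ is non-meagre, some $r\in R$ lies in all of these sets. A
stage $\alpha$ at which $(C,F,r)$ is listed is active, and for infinitely many
$n$ we have $t^\alpha_n=u_{l(n)}$, with distinct $l(n)$. For these $n$ choose
$x_n\in E^\alpha_n\subseteq U_{l(n)}$ with $g_\alpha(x_n)=1$. Then
$h_\alpha(x_n)=2^{-n}$, so a cluster point of $(x_n)$ in $K$ belongs to
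$L_\alpha\subseteq P$. This contradiction shows that $P$ is pseudocompact.
\end{proof}

To apply the proposition we only have to find a suitable completion.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\{X_j:j\in J\}$, with $J\subseteq\w$, be the decomposition and let $S$ be
the associated separable set. We may assume that $S$ is non-empty, with a dense
subset $\{z_m:m\in\w\}$. The closed sets
$S_m=S\cup\overline{\bigcup_{j\ge m}X_j}$ have intersection $S$, by local
finiteness. Take a compatible metric $d\le1$ and define pseudometrics
\begin{align*}
\rho_m(x,y)&=\min\{d(x,y),\ d(x,S_m)+d(y,S_m)\},\\
\rho(x,y)&=\sum_m2^{-m}\bigl(\rho_m(x,y)+|d(x,z_m)-d(y,z_m)|\bigr).
\end{align*}
Clearly $\rho\le4d$. Conversely, suppose that $\rho(x_n,x)\to0$. If
$x\notin S_m$ for some $m$, then $d(x_n,x)=\rho_m(x_n,x)$ for large $n$. If
$x\in S$, then $\limsup_nd(x_n,x)\le2d(x,z_m)$ for every $m$. In both cases
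$d(x_n,x)\to0$, so $\rho$ is a compatible metric. Since $\rho_m$ vanishes on
$S_m\times S_m$, a sequence that is eventually in each $S_m$ has a
$\rho$-Cauchy subsequence.

Let $X'$ be the completion of $(X,\rho)$ and choose open sets
$X'_j\subseteq X'$ with $X'_j\cap X=X_j$. They are pairwise disjoint, and
$X'_j$ is everywhere of weight $\kappa_j$. Let $(U_n)$ be a sequence of
non-empty open subsets of $X'$ such that each $X'_j$ meets only finitely many
terms. Points $x_n\in U_n\cap(S\cup\bigcup_jX_j)$ are eventually in each $S_m$,
so $(U_n)$ has a cluster point in $X'$. Thus Proposition \ref{ext} applies to
$X'$.
\end{proof}

We turn to the restrictions that a sharp base imposes. If $\cB$ is a point
countable base for a space $P$ and $E\subseteq P$, let $\cB(E)$ be the set of
members of $\cB$ that meet $E$. Its size is at most the density of $E$. Hence
weight and density agree for subspaces of $P$, and $w(\overline E)=w(E)$.

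\begin{lem}\label{tools}
Let $\cB$ be a point countable sharp base for a Baire space $P$.
\begin{enumerate}
\item
If $\cA\subseteq\cB$, $Y\subseteq P$ and $w(Y)>|\cA|+\w$, then some point of
$Y$ lies in only finitely many members of $\cA$. If $Y$ is also open, then some
non-empty open subset of $Y$ decides $\cA$.
\item
Let $\cA_\xi$, $\xi<\w_1$, be an increasing family of subsets of $\cB$, and
suppose that $E_\xi\subseteq P$ meets only finitely many members of $\cA_\xi$.
Then there are $\xi_0<\xi_1<\cdots$ such that each cluster point of
$(E_{\xi_k})$ lies in only finitely many members of $\bigcup_k\cA_{\xi_k}$.
\item
If in {\rm(2)} the $E_\xi$ are pairwise disjoint and
$\cA_\xi=\cB(\bigcup_{\eta<\xi}E_\eta)$, then the sequence $(E_{\xi_k})$ has no
cluster point.
\item
Every non-separable $Y\subseteq P$ contains a sequence with no cluster point in
$P$.
\end{enumerate}
\end{lem}

\begin{proof}
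(1) Form $D$ by choosing a point from each non-empty finite intersection of
members of $\cA$. By sharpness, a point lying in infinitely many members of
$\cA$ belongs to $\overline D$. So $\cA$ is point finite on
$Y\setminus\overline D$, which is non-empty because
$w(\overline D)\le|\cA|+\w$. Both assertions follow.

(2) Choose $n$ and $\xi_0<\xi_1<\cdots$ so that each $E_{\xi_k}$ meets exactly
$n$ members of $\cA_{\xi_k}$. The intersection of $n+1$ distinct members of
$\bigcup_k\cA_{\xi_k}$ misses $E_{\xi_k}$ for all large $k$, and so contains no
cluster point.

(3) A cluster point of a disjoint sequence is not isolated, so it lies in
infinitely many members of $\cB$. Each of them meets some $E_{\xi_k}$ and thus
belongs to $\cA_{\xi_{k+1}}$, contrary to (2).

(4) Using (1), choose $x_\xi\in Y\setminus\{x_\eta:\eta<\xi\}$ lying in only
finitely many members of the countable family $\cB(\{x_\eta:\eta<\xi\})$. Now
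apply (3).
\end{proof}

\begin{thm}\label{structure}
Every pseudocompact space $P$ with a sharp base has a decomposition whose
weights are at least $\nonM$ and have uncountable cofinality.
\end{thm}

\begin{proof}
Let $\cB$ be a point countable sharp base. For each infinite cardinal $\kappa$,
let $P_\kappa$ be the union of all open sets that are everywhere of weight
$\kappa$. These sets are pairwise disjoint. Their union is dense, since every
non-empty open set has a non-empty open subset of least weight. Let $\Lambda$
be the set of uncountable $\kappa$ with $P_\kappa\ne\varnothing$. By Lemma
\ref{tools}(3) and pseudocompactness,
\begin{enumerate}
\item[($\ddagger$)] there are no pairwise disjoint non-empty open sets $V_\xi$,
$\xi<\w_1$, such that each $V_\xi$ decides $\cB(\bigcup_{\eta<\xi}V_\eta)$.
\end{enumerate}

{\it Step 1: $w(P_\kappa)\le\kappa$ for every infinite $\kappa$.} Suppose not.
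Given open sets $V_\eta$ of weight $\kappa$ for $\eta<\xi$, where $\xi<\w_1$,
let $H$ be the closure of their union. Then $w(H)\le\kappa$, so
$|\cB(H)|\le\kappa<w(P_\kappa\setminus H)$. By Lemma \ref{tools}(1), some
non-empty open $V_\xi\subseteq P_\kappa\setminus H$ decides $\cB(H)$, and we
may shrink it to have weight $\kappa$. This recursion contradicts ($\ddagger$).
In particular, $P_\w$ is separable, and $P_\kappa$ is everywhere of weight
$\kappa$ for $\kappa\in\Lambda$.

{\it Step 2: $\Lambda$ is countable.} Otherwise there are
$\kappa_\xi\in\Lambda$, $\xi<\w_1$, with
$\kappa_\xi>\sup_{\eta<\xi}\kappa_\eta$. By Step 1 and Lemma \ref{tools}(1),
some non-empty open $V_\xi\subseteq P_{\kappa_\xi}$ decides
$\cB(\bigcup_{\eta<\xi}P_{\kappa_\eta})$, again contradicting ($\ddagger$).

{\it Step 3: $\cf\kappa>\w$ for $\kappa\in\Lambda$.} Otherwise $\cB(P_\kappa)$
is the union of an increasing sequence of families $\cA_k$ of size less than
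$\kappa$. By Lemma \ref{tools}(1), the union $G_k$ of the open subsets of
$P_\kappa$ that decide $\cA_k$ is dense in $P_\kappa$. So $\bigcap_kG_k$ is
dense in $P_\kappa$, and therefore not separable. By Lemma \ref{tools}(4), it
contains a sequence $(x_k)$ with no cluster point. Choose open sets $V_k$
deciding $\cA_k$ with $x_k\in V_k\subseteq P_\kappa$, and let $y$ be a cluster
point of $(V_k)$. If $y\in B\in\cB$, then $B\in\cA_k$ for all large $k$, so $B$
contains infinitely many $V_k$. Thus $y$ is a cluster point of $(x_k)$, a
contradiction.

{\it Step 4: $\kappa\ge\nonM$ for $\kappa\in\Lambda$.} Note that no point of
$\overline{P_\kappa}$ is isolated. We first show that each non-empty open
$V\subseteq P_\kappa$ contains disjoint non-empty open sets $U$ and $U'$ such
that only finitely many members of $\cB$ meet both. If not, begin with any
disjoint non-empty open $U_0,U'_0\subseteq V$. Recursively choose distinct
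$B_n\in\cB$ and non-empty open sets with
$\overline{U_{n+1}}\subseteq U_n\cap B_n$ and
$\overline{U'_{n+1}}\subseteq U'_n\cap B_n$. By pseudocompactness,
$\bigcap_nU_n$ and $\bigcap_nU'_n$ are non-empty. So $\bigcap_nB_n$ contains
two points, which is impossible.

Keeping $U$, repeating the argument inside $U'$, and so on, we obtain non-empty
open sets $U(V,m)\subseteq V$, $m\in\w$, such that the family $\cE(V)$ of
members of $\cB$ meeting more than one of them is countable. For $\xi<\w_1$,
recursively choose a non-empty open $V_\xi\subseteq P_\kappa$ deciding
$\cA_\xi=\bigcup_{\eta<\xi}\cE(V_\eta)$. Let $(\xi_k)$ be given by Lemma
\ref{tools}(2), and put $\cE=\bigcup_k\cA_{\xi_k}$. A set
$B\in\cB(P_\kappa)\setminus\cE$ meets $U(V_{\xi_k},m)$ for at most one $m$. Let
$h_B(k)$ be this $m$, or $0$ if there is none.

Given $g\in\w^\w$, let $y$ be a cluster point of the sequence
$(U(V_{\xi_k},g(k)))_k$. Then $y$ is not isolated and lies in only finitely
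many members of $\cE$, so it lies in some $B\in\cB(P_\kappa)\setminus\cE$. For
this $B$ we have $h_B(k)=g(k)$ infinitely often. There are at most $\kappa$
functions $h_B$, so $\kappa\ge\nonM$ by Bartoszy\'nski's theorem.

{\it Step 5: the closed set $Z$ of points at which
$\{P_\kappa:\kappa\in\Lambda\}$ is not locally finite is separable.} For
$\kappa\in\Lambda$, let $\cA^\kappa$ be the union of the families
$\cB(P_\lambda)$ with $\lambda\in\Lambda$ and $\lambda<\kappa$. By Steps 1--3,
$|\cA^\kappa|<\kappa$, so the union $G^\kappa$ of the open subsets of
$P_\kappa$ that decide $\cA^\kappa$ is dense in $P_\kappa$.

Any sequence of points $x_k\in G^{\kappa_k}$ with distinct $\kappa_k$ has a
cluster point. To see this, pass to a subsequence along which the $\kappa_k$
increase. Take open sets $V_k$ deciding $\cA^{\kappa_k}$ with
$x_k\in V_k\subseteq P_{\kappa_k}$, and a cluster point $y$ of $(V_k)$. If
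$y\in B\in\cB$, then $B$ meets some $V_k$, so it belongs to $\cA^{\kappa_l}$
for all $l>k$, and hence contains infinitely many $x_l$.

If $Z$ is not separable, it contains a sequence $(z_k)$ with no cluster point.
For each $B\in\cB(\{z_k:k\in\w\})$ and each $\kappa\in\Lambda$ such that $B$
meets $P_\kappa$, choose a point of $B\cap G^\kappa$. The closure $Y$ of these
countably many points contains every $z_k$. It is regular and second countable,
so it has a compatible metric $d$. Every neighbourhood of $z_k$ meets
infinitely many $P_\kappa$, so we can find $x_k\in Y\cap G^{\kappa_k}$, with
distinct $\kappa_k$, such that $d(x_k,z_k)<2^{-k}$. A cluster point of $(x_k)$
lies in $Y$ and is a cluster point of $(z_k)$, a contradiction.

Thus $\{P_\kappa:\kappa\in\Lambda\}$ is the required decomposition, with
$S=Z\cup\overline{P_\w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $X$ be dense in $P$, and let $\{P_\kappa:\kappa\in\Lambda\}$ and $S$ be as
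above. Since $w(U\cap X)=w(U)$ for open $U\subseteq P$, the set
$P_\kappa\cap X$ is everywhere of weight $\kappa$. The set $S\cap X$ is second
countable. Each point of $X\setminus S$ is in the closure of
$\bigcup_{\kappa\in\Lambda}(P_\kappa\cap X)$ and has a neighbourhood meeting
only finitely many $P_\kappa$. So the sets $P_\kappa\cap X$ form a
decomposition of $X$.
\end{proof}

For example, Theorem \ref{main} shows that the Hilbert space $\ell_2(\cont)$ is
dense in a pseudocompact space with a sharp base, which must be connected and
non-metrizable. No such extension exists for $\ell_2(\aleph_\w)$, or for a
topological sum of Hilbert spaces of uncountably many different weights. If we
ask for closed embeddings instead, all restrictions on the weights disappear.

\begin{cor}\label{closed}
For a metrizable space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is completely metrizable;
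\item $X$ is a closed subspace of a connected pseudocompact space with a sharp
base;
\item $X$ is a closed subspace of a pseudocompact space with a sharp base.
\end{enumerate}
In particular, every metrizable space embeds in a connected pseudocompact space
with a sharp base.
\end{cor}

\begin{proof}
Assume (1) and let $\kappa=w(X)^\w$. With a complete metric, $X$ is isometric to
a closed subset of a Banach space $E$ of weight at most $\kappa$. So $X$ is
closed and nowhere dense in $H=E\times\ell_2(\kappa)$, which is connected and
everywhere of weight $\kappa$. Proposition \ref{ext}, applied to $H$ and the
single dense open set $H\setminus X$, gives (2). Clearly (2) implies (3). If
(3) holds, then $X$ is a closed subspace of a \v Cech complete space, and a
\v Cech complete metrizable space is completely metrizable. For the last
statement, pass to a completion.
\end{proof}

How small can a non-metrizable example be? The answer does not depend on the
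size of the continuum but on $\nonM$.

\begin{cor}\label{weights}
A non-metrizable pseudocompact space with a sharp base has weight at least
$\nonM$. Conversely, let $\lambda\ge\nonM$. There is a non-metrizable
pseudocompact space of weight $\lambda$ with a sharp base if any of the
following hold:
\begin{enumerate}
\item $\cf[\lambda]^\w=\lambda$, in which case the space may be taken to be
connected;
\item $\lambda\le\aleph_\w$;
\item the hypothesis $(*)$.
\end{enumerate}
\end{cor}

\begin{proof}
If the decomposition given by Theorem \ref{structure} is empty, then the space
is separable, hence second countable and metrizable. This proves the first
statement. In case (1), apply Theorem \ref{main}(1) to $\ell_2(\lambda)$. The
extension has weight $\lambda$, and is not metrizable because pseudocompact
metrizable spaces are separable. Cases (2) and (3) reduce to (1) unless
$\cf\lambda=\w$. In that event $\lambda>\nonM$, since $\nonM$ has uncountable
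cofinality. We then use the sum of the spaces $\ell_2(\kappa_j)$, for successor
cardinals $\kappa_j\ge\nonM$ increasing to $\lambda$.
\end{proof}

So an example of weight $\aleph_1$ exists if and only if $\nonM=\aleph_1$. Even
when CH fails, this can go either way: there is such a space in the Cohen
model, and there is none under Martin's Axiom.

None of our non-metrizable pseudocompact spaces has a $G^*_\delta$-diagonal, by
\cite[Theorem 4]{GKM}. They also share the behaviour in products of the earlier
examples, and $[0,1]$ may be replaced by any non-discrete space. The argument
is a shortened and more general form of the one in \cite[Example 3]{GKM}.

\begin{prop}\label{prod}
If $X\times Y$ has a sharp base and $Y$ is not discrete, then $X$ has a
$\sigma$-point finite base. If in addition $X$ is pseudocompact, then it is
metrizable.
\end{prop}

\begin{proof}
We may assume that $X$ is non-empty, so that $Y$ is first countable. Take
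$y_n\to y$ in $Y$ with $y_n\ne y$, and let $\cW$ be a sharp base for
$X\times Y$. For $W\in\cW$, let $W[n]$ be the open set of all $x$ such that $W$
contains both $(x,y)$ and $(x,y_n)$. Two points lie in only finitely many common
members of $\cW$, so $\{W[n]:W\in\cW\}$ is point finite for each $n$. If $U$ is
an open neighbourhood of $x$ and $(x,y)\in W\subseteq U\times Y$, then
$x\in W[n]\subseteq U$ for large $n$. Hence the sets $W[n]$ form a base. The
last statement is then Uspenski\u\i's theorem \cite{us}.
\end{proof}

A non-metrizable pseudocompact space with a sharp base is never developable
\cite[Theorem 4]{GKM}. Nevertheless, the failure of the product theorem already
occurs among Moore spaces. Since a space with a uniform base is metacompact and
developable, and so has a $\sigma$-point finite base, the next example also
gives a negative answer to Question 4 of \cite{GKM}, which asks whether a Moore
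space with a sharp base must have a uniform base. It is built on the pattern of
the examples in \cite{AAC} and \cite{GKM}, and the final diagonalization is the
one familiar from Shelah's black box.

\begin{ex}\label{moore}
There is a zero-dimensional Moore space $M$ that has a sharp base but no
$\sigma$-point finite base. Consequently, $M\times Y$ has no sharp base
whenever $Y$ is not discrete.
\end{ex}

\begin{proof}
Let $\Sigma=\cont^{<\w}$, and for $t\in\Sigma$ let
$[t]=\{z\in\cont^\w:t\subseteq z\}$. Let $L=\Sigma^\w$ and fix an injection
$r\mapsto r^*$ of $L$ into $\cont$. Give $\Sigma^{<\w}$ the discrete topology,
and let $M$ be the disjoint union of $L$ and $\Sigma^{<\w}\times\cont^\w$. The
second set is open and has the product topology. The basic neighbourhoods of
$r\in L$ are the sets
$$
N(r,k)=\{r\}\cup\bigcup_{n\ge k}E(r,n),\quad\text{where}\quad
E(r,n)=\{r|n\}\times[r(n)^\frown r^*].
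$$
Let $\cB$ consist of all the sets $N(r,k)$ and $\{\sigma\}\times[t]$.

Suppose that $r\ne r'$ and that $E(r,n)$ meets $E(r',n')$. Then $n=n'$ and
$r|n=r'|n$. Also $r(n)\ne r'(n)$, since $r^*\ne(r')^*$. So $n$ is the first
place at which $r$ and $r'$ differ, and $N(r,0)\cap N(r',0)=E(r,n)\cap E(r',n)$.
It follows that $N(r',k)$ misses $N(r,0)$ for large $k$. Moreover, $N(r,k)$
meets each $\{\sigma\}\times\cont^\w$ in a clopen set, which is empty when
$k>|\sigma|$. Hence the members of $\cB$ are clopen, and $M$ is Hausdorff and
zero-dimensional.

Let $\cG_k$ consist of the sets $N(r,k)$, $r\in L$, and the sets
$\{\sigma\}\times[t]$ with $|t|=k$. The star of $r$ in $\cG_k$ is $N(r,k)$, and
for $k>|\sigma|$ the star of $(\sigma,z)$ is $\{\sigma\}\times[z|k]$. So $M$ is
a Moore space.

To see that $\cB$ is sharp, the only case needing attention is that of a point
$(\sigma,z)$ lying in infinitely many distinct sets $N(r_l,k_l)$. Put
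$n=|\sigma|$. As $k_l\le n$, we may assume that the $r_l$ are distinct. The
nodes $r_l(n)^\frown r_l^*$ are then distinct initial segments of $z$, and
$N(r_0,k_0)\cap N(r_l,k_l)\subseteq E(r_l,n)$ for $l>0$. So these intersections
form a local base at $(\sigma,z)$.

Finally, suppose that $\bigcup_n\cV_n$ is a base, where the $\cV_n$ are point
finite and increase with $n$. Let $L_n$ be the set of $r\in L$ such that
$N(r,n)\subseteq V\subseteq N(r,0)$ for some $V\in\cV_n$. Then
$L=\bigcup_nL_n$. Since $V\cap L=\{r\}$ here, each point of $M$ lies in
$E(r,n)$ for only finitely many $r\in L_n$. Therefore, for
$\sigma\in\Sigma^n$, the set
$$
A_\sigma=\{r(n)^\frown r^*:r\in L_n,\ r|n=\sigma\}
$$
contains no infinite chain, and so some $t_\sigma\in\Sigma$ has no extension in
$A_\sigma$. Define $r\in L$ recursively by $r(n)=t_{r|n}$, and take $n$ with
$r\in L_n$. Then $r(n)^\frown r^*$ belongs to $A_{r|n}$ and extends $t_{r|n}$, a
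contradiction. The statement about products follows from Proposition
\ref{prod}.
\end{proof}

We finish with some questions. A positive answer to the first would make the
condition in Theorem \ref{main}(1) necessary as well as sufficient in ZFC.

\begin{qu}
Suppose that a pseudocompact space with a sharp base is everywhere of
uncountable weight $\kappa$. Must $\cf[\kappa]^\w=\kappa$?
\end{qu}

Corollary \ref{closed} deals only with metrizable subspaces, and our
construction does not provide connected neighbourhoods of the new points.

\begin{qu}
Which \v Cech complete spaces with a sharp base are closed subspaces of
pseudocompact spaces with a sharp base?
\end{qu}

\begin{qu}
Is there a locally connected, non-metrizable pseudocompact space with a sharp
base?
\end{qu}

\begin{thebibliography}{99}

\bibitem{AAC}
B.~Alleche, A.~V. Arhangel'ski\u\i, and J.~Calbrix, \emph{Weak developments and
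metrization}, Topology Appl. \textbf{100} (2000), 23--38.

\bibitem{AJRS}
A.~V. Arhangel'ski\u\i, W.~Just, E.~A. Rezniczenko, and P.~J. Szeptycki,
\emph{Sharp bases and weakly uniform bases versus point-countable bases},
Topology Appl. \textbf{100} (2000), 39--46.

\bibitem{Ba}
B.~Bailey, \emph{I-weight, special base properties and related covering
properties}, Dissertation, Auburn University, 2005.

\bibitem{BG}
B.~Bailey and G.~Gruenhage, \emph{On a question concerning sharp bases},
Topology Appl. \textbf{153} (2005), 90--96.

\bibitem{BNZ}
S.~Bardyla, P.~Nyikos, and L.~Zdomskyy, \emph{Countably compact extensions and
cardinal characteristics of the continuum}, arXiv:2404.09004.

\bibitem{BJ}
T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: on the structure of the real
line}, A K Peters, Wellesley, MA, 1995.

\bibitem{En}
R.~Engelking, \emph{General topology}, revised ed., Heldermann, Berlin, 1989.

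\bibitem{GKM}
C.~Good, R.~W. Knight, and A.~M. Mohamad, \emph{On the metrizability of spaces
with a sharp base}, Proceedings of the Ninth Prague Topological Symposium
(Prague, 2001), Topology Atlas, Toronto, 2002, pp.~125--134; arXiv:math/0204127.

\bibitem{sha}
D.~B. Shakhmatov, \emph{Pseudocompact spaces with a point-countable base},
Dokl. Akad. Nauk SSSR \textbf{279} (1984), 825--829.

\bibitem{us}
V.~V. Uspenski\u\i, \emph{Pseudocompact spaces with a $\sigma$-point-finite base
are metrizable}, Comment. Math. Univ. Carolin. \textbf{25} (1984), 261--264.

\bibitem{wat}
W.~S. Watson, \emph{A pseudocompact meta-Lindel\"of space which is not
compact}, Topology Appl. \textbf{20} (1985), 237--243.

\end{thebibliography}

\end{document}
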